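# Real-rooted local $h^*$-polynomials beyond lecture hall simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gustafsson and Solus proved that lecture hall simplices have real-rooted local $h^*$-polynomials. These are the simplices whose lattice is generated by the lattice points on a path of edges. We extend their theorem from paths to all weighted graphs satisfying a degree condition, and we show that the condition cannot be relaxed at even one vertex. The method also proves that Gorenstein lecture hall order polytopes and Gorenstein alcoved polytopes have $\gamma$-positive $h^*$-polynomials, and it settles the $\gamma$-positivity conjecture of Brändén and Leander.

## 1. Introduction

A real Laurent polynomial is *real-rooted* if it is zero or has no nonreal zeros. A polynomial is *$\gamma$-positive* if, for some $d$, it is a nonnegative combination of the polynomials $t^j(1+t)^{d-2j}$.

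### 1.1 Previous results

For positive integers $s_1,\dots,s_n$, the lecture hall simplex is
$$P_n^s=\{x\in\mathbb R^n: 0\le x_1/s_1\le\dots\le x_n/s_n\le 1\}.$$
Savage and Visontai [SV] proved that its $h^*$-polynomial is real-rooted. The main theorem of Gustafsson and Solus [GS, Theorem 3.5] is that its local $h^*$-polynomial, the $s$-derangement polynomial $d_n^s$, is real-rooted. Real-rootedness of the local $h^*$-polynomial is also known for some weighted projective simplices [So], and for simplices whose lattice width is large in terms of the dimension [N].

Brändén and Leander [BL] introduced the lecture hall order polytopes $O(P,s)$ of labeled posets $P$. Their $h^*$-polynomials are real-rooted for ordinal sums of antichains with $s$ constant on each antichain [BL], and for rooted forests [JM].

Brändén and Leander conjectured that $h^*(O(P,s))$ is $\gamma$-positive when $P$ is sign-ranked with rank function $\rho\ge0$ and $s=\rho+1$ [BL, Conjecture 5.3]. They noted that this holds when $\rho\le1$. For $s\equiv1$ and $P$ sign-graded, $\gamma$-positivity is due to Brändén [B]. For reflexive $O(P,s)$, the weaker property of unimodality is proved in [GS]. Unimodality for all closed Gorenstein $O(P,s)$ follows from [BS] and [APPS].

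### 1.2 New results

Let $\Gamma$ be a simple graph on a finite set $V$, with integer edge weights $s_{uv}\ge2$. Put
$$\Lambda_\Gamma=\mathbb Z^V+\sum_{uv\in\Gamma}\mathbb Z\,\frac{\mathbf e_u-\mathbf e_v}{s_{uv}},\qquad |\lambda|=\sum_v\lambda_v .$$
Let $\Delta_\Gamma$ be the simplex $\operatorname{conv}\{\mathbf e_v\}$ with the affine lattice $\{\lambda\in\Lambda_\Gamma:|\lambda|=1\}$. The $\Delta_\Gamma$ are exactly the lattice simplices whose lattice is affinely generated by the lattice points on their edges. The local $h^*$-polynomial is
$$\ell^*(\Delta_\Gamma;t)=\sum_{\lambda\in\Lambda_\Gamma\cap(0,1)^V}t^{|\lambda|},$$
and $h^*$ is the same sum over $[0,1)^V$.

Consecutive vertices of $P_n^s$ differ by $s_i\mathbf e_i$. Omitting the edges with $s_i=1$, we see that the lecture hall simplices are the $\Delta_\Gamma$ for which $\Gamma$ is a disjoint union of paths.

Call a multiset of integers $\ge2$ *admissible* if it has at most two elements after all copies of $2$ are merged into one. Call $\Gamma$ admissible if the edge weights at each vertex form an admissible multiset.

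**Theorem A.** *Let $\Gamma$ be admissible. For each $v\in V$, let $I_v\subset\mathbb R$ be an interval of length at most $1$, and let $f_v:I_v\to(0,\infty)$ be log-concave. Then*
$$W(t)=\sum_{\lambda\in\Lambda_\Gamma\cap\prod_v I_v}t^{|\lambda|}\prod_v f_v(\lambda_v)$$
*is real-rooted. In particular, $\ell^*$ and $h^*$ are real-rooted for $\Delta_\Gamma$ and for all its faces.*

For a face, take $I_v=\{0\}$ at the omitted vertices. The theorem of [GS] is the case of paths with $I_v=(0,1)$ and $f_v=1$.

All weighted cycles are admissible. If the weights on a cycle are pairwise coprime, then no other edge of $\Delta_\Gamma$ has an interior lattice point, and every edge of the cycle is needed to generate the lattice. Such a simplex is not a lecture hall simplex. Moreover, every graph has admissible subdivisions: replace each edge by a path whose first and last weights are $2$ and whose other weights are arbitrary.

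Admissibility is the best possible condition on the weights at a vertex.

**Theorem B.** *For every finite non-admissible multiset $A$, there is a weighted tree $\Gamma$ in which one vertex has edge weights $A$, all other vertices have degree at most $2$, and $\ell^*(\Delta_\Gamma)$ is not log-concave. In particular, it is not real-rooted.*

For the next result, fix $n\ge1$ and positive integers $s_0,\dots,s_n$. Let $L$ be the image of $\prod_v\frac1{s_v}\mathbb Z$ in $\mathbb R^{n+1}/\mathbb R\mathbf 1$. An *$s$-alcoved polytope* is a bounded $n$-dimensional subset $Q$ of this space defined by inequalities
$$y_u-y_v\le a_{uv}\qquad((u,v)\in D,\ u\ne v,\ a_{uv}\in\mathbb Z),$$
some of which may be made strict. Put $\epsilon_{uv}=1$ for a weak inequality and $\epsilon_{uv}=-1$ for a strict one. Let $E(k)$ count the solutions in $L$ when each $a_{uv}$ is replaced by $ka_{uv}$, and define
$$h^*(Q;t)=(1-t)^{n+1}\sum_{k\ge0}E(k)t^k.$$
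For $s\equiv1$, the closed $Q$ are the alcoved polytopes of [LP]. Every $O(P,s)$ is $s$-alcoved, with $s_0=1$, $y_0=0$ and $y_v=x_v/s_v$.

**Theorem C.** *Suppose there are $r\in\mathbb Z$ and $c_v\in\frac1{s_v}\mathbb Z$ such that*
$$ra_{uv}-c_u+c_v=\frac{\epsilon_{uv}}{\operatorname{lcm}(s_u,s_v)}\qquad\text{for all }(u,v)\in D. \tag{G}$$
*Then $h^*(Q;t)$ is a sum of real-rooted polynomials $p$ with nonnegative coefficients and $p(t)=t^{n+1-r}p(1/t)$. In particular, it is $\gamma$-positive.*

**Corollary D.**

1. *Every closed Gorenstein $s$-alcoved polytope has a $\gamma$-positive $h^*$-polynomial. This includes all Gorenstein $O(P,s)$ and all Gorenstein alcoved polytopes.*
2. *The Brändén–Leander conjecture [BL, Conjecture 5.3] is true.*

Part 1 confirms, for alcoved polytopes, the Ehrhart analogue of Gal's conjecture [FH, Conjecture 3.28]. Finally, Section 6 gives the combinatorial proof of the $\gamma$-positivity of $d_n^s$ requested at the end of [GS].

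**Sources of the methods.** Lemma 2.1 extends the interlacing recursion of [SV], restated in terms of complex arguments. The pairwise comparison in Proposition 2.2 parallels [CS]. The gluing in Section 3 is a Lee–Yang argument in the style of [W]. Summing over signs, as in Sections 5 and 6, is inspired by enriched $P$-partitions [St].

## 2. Closed walks on a circle

Fix an integer $m\ge1$. A *mask* is an $m$-periodic function $w:\mathbb Z\to\mathbb R_{\ge0}$ that is not identically zero. A *kernel* is a function $K:\mathbb Z\to\mathbb R_{\ge0}$ with $K(j)^2\ge K(j-1)K(j+1)$ whose support is a nonempty set of at most $m+1$ consecutive integers. It is *full* if its support has exactly $m+1$ elements.

Every kernel is a limit of full kernels with a common support. Indeed, if the support is $[c,d]$, set $K(d+j)=\varepsilon^jK(d)$ for $0<j\le c+m-d$, and let $\varepsilon\to0^+$.

Fix $t\in\mathbb C\setminus\{0\}$ with $\theta=\arg t\in(0,\pi)$. A *spiral* is a function $F:\mathbb Z\to\mathbb C\setminus\{0\}$ with $F(x+m)=tF(x)$ that admits a nondecreasing choice of argument $\varphi$ with $\varphi(x+m)=\varphi(x)+\theta$.

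We repeatedly use the following fact: a nonempty sum of nonzero numbers in a closed sector of opening less than $\pi$ is nonzero and lies in that sector.

**Lemma 2.1.** *If $F$ is a spiral, $w$ is a mask and $K$ is a full kernel, then $G(x)=\sum_yK(y-x)w(y)F(y)$ is a spiral.*

*Proof.* Translates of spirals are spirals, so we may assume that $K$ has support $[0,m]$. Fix $x$ and put $v_j=w(x+j)F(x+j)$. Then
$$G(x)=K(0)v_0+A,\qquad G(x+1)=B+K(m)v_{m+1},$$
where $A=\sum_{j=1}^mK(j)v_j$ and $B=\sum_{j=1}^mK(j-1)v_j$.

At least one of $v_1,\dots,v_m$ is nonzero. Hence $G(x)$ is nonzero and has an argument $\psi(x)\in[\varphi(x),\varphi(x+m)]$. Likewise $A$ and $B$ have arguments $\alpha,\beta\in[\varphi(x+1),\varphi(x+m)]$. The displayed equations give $\psi(x)\le\alpha$ and $\beta\le\psi(x+1)$. Also
$$\operatorname{Im}(\bar AB)=\sum_{1\le i<j\le m}\big(K(i)K(j-1)-K(j)K(i-1)\big)\operatorname{Im}(\bar v_iv_j)\ge0,$$
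because $K$ is log-concave and $0\le\varphi(x+j)-\varphi(x+i)\le\theta$. Since $|\beta-\alpha|<\pi$, this gives $\alpha\le\beta$. So $\psi$ is nondecreasing.

The identities $G(x+m)=tG(x)$ and $\psi(x+m)=\psi(x)+\theta$ are immediate. ∎

**Proposition 2.2.** *Let $N\ge1$, let $w_0,\dots,w_{N-1}$ be masks, and let $K_1,\dots,K_N$ be kernels. Then*
$$Z(t)=\sum t^{(x_N-x_0)/m}\prod_{i=1}^Nw_{i-1}(x_{i-1})K_i(x_i-x_{i-1})$$
*is real-rooted, where the sum is over integer sequences with $0\le x_0<m$ and $x_N\equiv x_0 \pmod m$.*

*Proof.* By Hurwitz's theorem we may assume that the kernels are full. Fix $t$ as above. It suffices to show that $Z(t)\neq0$. Put
$$M(x,z)=\sum_{x_0=x,\ x_N\equiv z\ (m)}t^{(x_N-z)/m}\prod_{i=1}^NK_i(x_i-x_{i-1})\prod_{i=1}^{N-1}w_i(x_i).$$

For fixed $z$, the function $x\mapsto M(x,z)$ is a spiral. To see this, apply Lemma 2.1 $N$ times to the spiral $y\mapsto t^{(y-z)/m}$, using the indicator of $z+m\mathbb Z$ as the first mask.

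For fixed $x$, the function $z\mapsto M(x,-z)$ is also a spiral. Indeed, translate each walk by a multiple of $m$ so that it ends at $-z$, and then put $x_i'=-x_{N-i}$. This gives $M(x,-z)=M'(z,-x)$, where $M'$ is built from the kernels $K_{N+1-i}$ and the masks $y\mapsto w_{N-i}(-y)$.

So the principal arguments of $M(x+1,z)/M(x,z)$ and of $M(x,z)/M(x,z+1)$ lie in $[0,\theta]$. The total change of argument around a unit square of $\mathbb Z^2$ is therefore a multiple of $2\pi$ lying in $[-2\theta,2\theta]$, so it is zero. Hence $M$ has an argument function $\Phi$ on $\mathbb Z^2$ that is nondecreasing in $x$, is nonincreasing in $z$, and satisfies
$$\Phi(x+m,z)=\Phi(x,z-m)=\Phi(x,z)+\theta .$$

For $0\le x\le z<m$, both $\Phi(x,x)$ and $\Phi(z,z)$ lie in $[\Phi(x,z),\Phi(x,z)+\theta]$. Thus the numbers $\Phi(x,x)$, for $0\le x<m$, differ pairwise by at most $\theta$. The corresponding $M(x,x)$ lie in one sector of opening $\theta$, so
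$$Z(t)=\sum_{0\le x<m} w_0(x)M(x,x)\ne0.\qquad ∎$$

## 3. Proof of Theorem A

Let $H$ be the open right half-plane. Call a polynomial *stable* if it is zero or does not vanish when all its variables lie in $H$. Stability is preserved by products and by identifying variables. By Hurwitz's theorem it is preserved by limits of bounded degree, and hence by setting a variable to $0$.

**Lemma 3.1.** *Let $m$ be even and $N\ge1$. Let $w_1,\dots,w_{N-1}$ be masks, and let $K_1,\dots,K_N$ be kernels supported in $\mathbb Z_{\ge0}$. Then the polynomial*
$$p(q,a,b)=\sum_{\xi,\eta\in\{0,1\}}a^\xi b^\eta\sum_{\substack{x_0=\xi m/2\\ x_N\equiv\eta m/2\ (m)}}q^{2(x_N-x_0)/m}\prod_{i=1}^NK_i(x_i-x_{i-1})\prod_{i=1}^{N-1}w_i(x_i)$$
*is stable.*

*Proof.* We may assume that the kernels are full. Then $p$ is a nonzero polynomial with nonnegative coefficients.

*Step 1: $p(q,a,b)\neq0$ whenever $q,a,b\in H$ and $|\arg a|,|\arg b|\le|\arg q|$.*

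This is clear if $\arg q=0$. By conjugation we may assume that $\arg q=\theta/2>0$. Put $t=q^2$. The function
$$F(y)=q^{j}\,b^{\,j\bmod 2},\qquad j=\lfloor 2y/m\rfloor,$$
is a spiral, because $|\arg b|\le\theta/2$. Apply Lemma 2.1 $N$ times, using the indicator of $\frac m2\mathbb Z$ as the first mask. We obtain a spiral $G$ with
$$p=G(0)+aq^{-1}G(m/2).$$
The ratio of the second summand to the first has an argument in $[-\theta,\theta]$, so it is not $-1$.

*Step 2: removing the restriction on $a$ and $b$.*

Write $p=d(q)\,\tilde p(q,a,b)$, where $d$ is the monic gcd of the coefficients of $1,a,b,ab$. By Step 1, neither $d(q)$ nor $\tilde p(q,1,1)$ vanishes on $H$.

Let $q_0\in i\mathbb R$. Choose $q_j\in H$ with $q_j\to q_0$ and $|\arg q_j|\to\pi/2$. By Step 1, on any compact subset of $H^2$ the polynomials $\tilde p(q_j,\cdot,\cdot)$ eventually have no zeros. Their limit $\tilde p(q_0,\cdot,\cdot)$ is not identically zero, by the choice of $d$. By Hurwitz's theorem it has no zeros in $H^2$.

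Every monomial of $p$ has even total degree. So the leading coefficient of $\tilde p$ in $q$, which equals that of $p$, has the form $\alpha+\beta ab$ or $\alpha a+\beta b$, with $\alpha,\beta\ge0$ not both zero. It does not vanish on $H^2$.

Consequently, as $(a,b)$ moves in $H^2$, the zeros of $\tilde p(\cdot,a,b)$ move continuously and never meet the imaginary axis. None of them lies in $H$ when $(a,b)=(1,1)$, so none ever does. ∎

**Lemma 3.2.** *If $F(z,\mathbf u)$ is stable, then so is $F(1,\mathbf u)+F(-1,\mathbf u)$.*

*Proof.* Assume $F\not\equiv0$, and fix $\mathbf u$ with entries in $H$. Each zero $\zeta$ of $F(\cdot,\mathbf u)$ has $\operatorname{Re}\zeta\le0$, so $|-1-\zeta|\le|1-\zeta|$. Hence $|F(-1,\mathbf u)|\le|F(1,\mathbf u)|$, and $F(1,\mathbf u)\ne0$. Thus $F(1,\mathbf u)+\tau F(-1,\mathbf u)$ is stable for $0<\tau<1$. Let $\tau\to1$. ∎

We also need a description of the lattice of a tree. If $\Gamma$ is a tree, then any one vector $\mathbf e_o$ together with the vectors $(\mathbf e_u-\mathbf e_v)/s_{uv}$ is a basis of $\Lambda_\Gamma$. Taking coordinates in this basis gives:

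> **(T)** $\lambda\in\Lambda_\Gamma$ if and only if $|\lambda|\in\mathbb Z$ and, for each edge $e$, the sum of $\lambda$ over one side of $e$ lies in $\frac1{s_e}\mathbb Z$.

*Proof of Theorem A.* Translating the intervals and the $f_v$ by integers multiplies $W$ by a power of $t$, so assume $I_v\subset[0,\infty)$. Let $m$ be an even common multiple of the weights, so that $\Lambda_\Gamma\subset\frac1m\mathbb Z^V$. Put $K_v(j)=f_v(j/m)$ if $j/m\in I_v$, and $K_v(j)=0$ otherwise. If some $K_v$ vanishes identically, then $W=0$. Otherwise each $K_v$ is a kernel.

Call an edge *light* if its weight is $2$, and *heavy* otherwise. By admissibility, the heavy edges divide $V$ into cycles and paths, where a path may be a single vertex. Each heavy cycle is a whole component of $\Gamma$. Since $W$ is multiplicative over components, two cases suffice.

*Case 1: $\Gamma$ is a cycle.* Number its vertices modulo $N$, and let $s_i$ be the weight of $\{i,i+1\}$. Given $y_i\in\frac1{s_i}\mathbb Z$ for $0\le i<N$ and $k\in\mathbb Z$, put
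$$\lambda=k\mathbf e_N+\sum_{i=0}^{N-1} y_i(\mathbf e_i-\mathbf e_{i+1}).$$
With $y_N=y_0+k$, we have $\lambda_i=y_i-y_{i-1}$ for $1\le i\le N$, and $|\lambda|=k$.

This homomorphism is onto $\Lambda_\Gamma$. Its kernel is given by $k=0$ and $y_0=\dots=y_{N-1}\in\frac1g\mathbb Z$, where $g=\gcd(s_i)$. So each $\lambda$ has exactly $g$ preimages with $0\le y_0<1$. Taking $x_i=my_i$, and taking for $w_i$ the indicator of $\frac m{s_i}\mathbb Z$, we see that $gW$ is the polynomial $Z$ of Proposition 2.2.

*Case 2: there is no heavy cycle.* Let $U$ be the set of vertices on light edges. The light edges divide $U$ into connected *clusters*. Let $\Lambda'=\bigoplus_R\Lambda_R$, where $R$ runs over the heavy paths. Define
$$F(q,\mathbf z)=\sum_{\sigma\in\{0,1\}^U}\mathbf z^\sigma\sum_{\lambda\in\sigma/2+\Lambda'}q^{2|\lambda|}\prod_vK_v(m\lambda_v).$$
We claim that $F$ is stable.

Let $R=(v_1,\dots,v_N)$ be a heavy path with weights $s_1,\dots,s_{N-1}$. By admissibility, only $v_1$ and $v_N$ can lie in $U$. Let $\xi,\eta\in\{0,1\}$. By (T), a vector $\lambda$ lies in $\frac\xi2\mathbf e_{v_1}+\frac\eta2\mathbf e_{v_N}+\Lambda_R$ exactly when the numbers $y_i=\xi/2+\lambda_{v_1}+\dots+\lambda_{v_i}$ satisfy
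$$y_i\in\tfrac1{s_i}\mathbb Z\quad(0<i<N),\qquad y_N\in\tfrac\eta2+\mathbb Z .$$
With $x_i=my_i$, these are the walks of Lemma 3.1. Hence $F$ is a product of polynomials $p_R(q,a,b)$ of that lemma, one for each $R$. Here $a=z_{v_1}$ if $v_1\in U$, and $b=z_{v_N}$ if $v_N\in U$ and $N>1$. In the other cases the variable is set to $0$. This proves the claim.

For each cluster in turn, identify its variables $z_v$ and apply Lemma 3.2. It follows that
$$\sum_{\sigma\in X}\ \sum_{\lambda\in\sigma/2+\Lambda'}q^{2|\lambda|}\prod_vK_v(m\lambda_v)$$
is stable, where $X\le(\mathbb Z/2)^U$ is the group of vectors with even sum on each cluster.

The light edges generate $X$, so $\sigma\mapsto\sigma/2+\Lambda'$ is a homomorphism from $X$ onto $\Lambda_\Gamma/\Lambda'$. The last sum is therefore a positive multiple of $W(q^2)$. Thus $W$ is zero or has no zeros outside $(-\infty,0]$. ∎

## 4. Proof of Theorem B

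Since $A$ is not admissible, we can list it as $a_1,\dots,a_d$ with $a_1\le a_2\le a_3$ and $a_2\ge3$. Then
$$\delta:=1-\frac1{a_1}-\frac1{a_2}\in(0,1).$$
Let $b$ be a large integer and put $M=4b-6$. All asymptotics are for $b\to\infty$ with $A$ fixed.

**The tree.** It has a centre $o$ and $d$ legs. Put $(r_1,r_2,r_3)=(2,2,1)$. For $i\le3$, the weights on leg $i$, read from the centre, are
$$\underbrace{a_i,\dots,a_i}_{r_i+1},\ \ \underbrace{a_i-1,a_i-2,\dots,2}_{\text{empty if }a_i=2},\ \ 2,\ 3,\ \ \underbrace{4,\dots,4}_{M}.$$
For $i>3$, leg $i$ has $a_i$ edges, all of weight $a_i$.

The *tail sum* at an edge is the sum of $\lambda$ over the side away from $o$. For $x\in\frac1{a_i}\mathbb Z$, let $N_i(x)$ count the assignments of values $\lambda_v\in(0,1)$ to the vertices $v\neq o$ of leg $i$ such that the total is $x$ and the tail sum at each edge $e$ lies in $\frac1{s_e}\mathbb Z$. By (T), the coefficients of $\ell^*(\Delta_\Gamma)$ are
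$$\ell_k=\sum_{k-1<x_1+\dots+x_d<k}\ \prod_iN_i(x_i). \tag{1}$$

**The first three legs.** Fix $i\le3$ and write $a=a_i$ and $r=r_i$. Let $\pi_j(y)$ be the largest element of $\frac1j\mathbb Z$ strictly below $y$.

Tail sums decrease strictly along the leg. So, given the total $x$, the sum of the last $M$ coordinates is at most
$$\phi(x)=\pi_4\pi_3\pi_2\circ(\pi_2\pi_3\cdots\pi_{a-1})\circ\pi_a^{\,r}(x).$$
Choosing each successive tail sum as large as possible reaches this bound, and the coordinates it uses lie in $(0,\frac12]$. There are only $O(1)$ choices for all the coordinates before the last $M$.

The last $M$ coordinates range freely over $\{\frac14,\frac12,\frac34\}$. They have sum $(M+j)/4$ in $[z^j](1+z+z^2)^M$ ways. This number is $0$ for $j<0$, and it is $\Theta(M^j)$ for fixed $j\ge0$.

Put $x_i^0=b+(r-1)/a$ and $\nu_i(u)=4\phi(x_i^0+u)-M$. Since $\phi(x+1)=\phi(x)+1$, the function $\nu_i$ is independent of $b$. For fixed $u\in\frac1a\mathbb Z$ we conclude that
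$$N_i(x_i^0+u)=\begin{cases}\Theta(M^{\nu_i(u)})&\text{if }\nu_i(u)\ge0,\\ 0&\text{otherwise.}\end{cases}$$

To compute $\nu_i$, note that
$$\pi_j\Big(-\frac{l}{j+1}\Big)=-\frac{\min(l,j+1)}{j}\qquad(1\le l\le j+2).$$
Let $u=k/a$ with $0\le k\le a-1$. Then $\pi_a^{\,r}(x_i^0+u)=b+1-l/a$, where $l=a+1-k$. The map $\pi_2\cdots\pi_{a-1}$ sends this to $b+1-\min(l,3)/2$. That is $b-\frac12$ if $k\le a-2$, and $b$ if $k=a-1$. Applying $\pi_2,\pi_3,\pi_4$ in turn gives
$$b-\tfrac12\mapsto b-1\mapsto b-\tfrac43\mapsto b-\tfrac32,\qquad b\mapsto b-\tfrac12\mapsto b-\tfrac23\mapsto b-\tfrac34 .$$
Therefore
$$\nu_i(u)=0\ \text{ for }0\le u<1-\tfrac1{a_i},\qquad \nu_i\big(1-\tfrac1{a_i}\big)=3,\qquad \nu_i(u+1)=\nu_i(u)+4 .$$
In particular, $N_i(x_i^0+u)=0$ for $u<0$.

**The other legs.** For $i>3$ put $x_i^0=1$. Then $N_i$ is independent of $b$, vanishes below $x_i^0$, and has $N_i(x_i^0)=1$.

**Three consecutive coefficients.** We have $\sum_i x_i^0=k_0-\delta$, where $k_0=3b+d-2$. By (1), $\ell_{k_0+k}$ is the sum of $\prod_i N_i(x_i^0+u_i)$ over all $u_i\in\frac1{a_i}\mathbb Z_{\ge0}$ with
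$$\delta+k-1<\sum_i u_i<\delta+k .$$

- For $k=0$, the choice $u=0$ gives $\ell_{k_0}\ge1$.
- For $k=1$, we have $\sum u_i<2-1/a_1-1/a_2$. So at most one $i\le3$ has $u_i\ge1-1/a_i$, and that one has $u_i<2-1/a_i$. Hence $\ell_{k_0+1}=O(M^4)$.
- For $k=2$, take $u_i=1-1/a_i$ for $i\le3$ and $u_i=0$ otherwise. Then $\sum u_i=\delta+2-1/a_3$, which is in range. Hence $\ell_{k_0+2}=\Omega(M^9)$.

For large $b$ we get $\ell_{k_0}\ell_{k_0+2}>\ell_{k_0+1}^2$. ∎

## 5. Proofs of Theorem C and Corollary D

The idea is to shift the lattice by half of the point $(c,r)$ and then perturb it symmetrically. After this, each alcove contributes a palindromic polynomial to which Proposition 2.2 applies.

*Proof of Theorem C.* Put $\ell_{uv}(y,k)=ka_{uv}-y_u+y_v$. Since $Q$ is bounded, $D$ contains a directed cycle. The sum of the forms $\ell_{uv}$ along this cycle is a positive multiple of $k$, because $Q$ has interior points. So the inequalities $\ell_{uv}\ge0$ force $k\ge0$. Moreover,
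$$C=\{\ell_{uv}>0\text{ for all }(u,v)\in D\}$$
is the open cone over the interior of $Q$.

*Step 1: shifting and perturbing.* Let $\mu=\operatorname{lcm}(s_0,\dots,s_n)$ and $g=\gcd(s_0,\dots,s_n)$. Choose distinct rationals $\eta_v\in(0,\frac1{4\mu})$, and put
$$S_v=\tfrac1{s_v}\mathbb Z+\tfrac{c_v}2+\{\eta_v,-\eta_v\}.$$
Each element of $S_v$ has a unique representation of this form, and $S_v=-S_v=S_v+1$. Also
$$z_u-z_v\notin\tfrac12\mathbb Z\qquad(z_u\in S_u,\ z_v\in S_v,\ u\ne v). \tag{2}$$

Let $y\in\prod_v\frac1{s_v}\mathbb Z$ and $k\in\mathbb Z$. Put $z_v=y_v+c_v/2\pm\eta_v$ with arbitrary signs, and put $\kappa=k+r/2$. Write $m_{uv}=\operatorname{lcm}(s_u,s_v)$. Then $\ell_{uv}(y,k)\in\frac1{m_{uv}}\mathbb Z$, and (G) gives
$$\Big|\ell_{uv}(z,\kappa)-\ell_{uv}(y,k)-\frac{\epsilon_{uv}}{2m_{uv}}\Big|<\frac1{2m_{uv}} .$$
So $\ell_{uv}(z,\kappa)>0$ is equivalent to $\ell_{uv}(y,k)\ge0$ when $\epsilon_{uv}=1$, and to $\ell_{uv}(y,k)>0$ when $\epsilon_{uv}=-1$.

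Each point of $L$ has $g$ representatives $y$ modulo $\mathbb Z\mathbf 1$. Hence
$$2^{n+1}g\,t^{r/2}\sum_{k\ge0}E(k)t^k=\sum_{(z,\kappa)\in C}t^\kappa, \tag{3}$$
where $z$ runs over $(\prod_v S_v)/\mathbb Z\mathbf 1$ and $\kappa$ runs over $\frac r2+\mathbb Z$.

*Step 2: cutting into alcoves.* The *alcoves* are the open regions of the arrangement of hyperplanes $y_u-y_v\in\mathbb Z$. By (2), for each term of (3) the point $z/\kappa$ lies in an alcove, and that alcove is contained in $Q$. Each alcove has the form
$$y_{v_0}-b_0<y_{v_1}-b_1<\dots<y_{v_n}-b_n<y_{v_0}-b_0+1$$
for some ordering $v_0,\dots,v_n$ of the indices and some integers $b_i$.

Fix an alcove in $Q$. Put $x_i=z_{v_i}-b_i\kappa$ for $i\le n$, and $x_{n+1}=x_0+\kappa$. Put $T_i=S_{v_i}-b_ir/2$, so that $T_i=-T_i=T_i+1$. The terms of (3) belonging to this alcove correspond bijectively to the sequences $x_0<\dots<x_{n+1}$ with
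$$0\le x_0<1,\qquad x_i\in T_i\ \ (i\le n),\qquad x_{n+1}-x_0\in\tfrac r2+\mathbb Z .$$

These conditions depend only on $x_0$ and on the gaps $x_i-x_{i-1}$ modulo $1$. By (2), no gap is an integer. So the alcove contributes $B(t)/(1-t)^{n+1}$, where $B(t)$ is the sum of $t^{x_{n+1}-x_0}$ over those sequences whose gaps all lie in $(0,1)$. Thus
$$2^{n+1}g\;h^*(Q;t)=\sum_{\text{alcoves in }Q}t^{-r/2}B(t).$$
Each summand is a Laurent polynomial with nonnegative coefficients. The left side has no negative powers of $t$, so each summand is a polynomial.

*Step 3: each summand is palindromic and real-rooted.* Replace $x_i$ by $i-x_i$, and translate by an integer to restore $0\le x_0<1$. This is an involution on the sequences counted by $B$, and it replaces each gap $\lambda$ by $1-\lambda$. So $B(t)=t^{n+1}B(1/t)$. Equivalently, $p=t^{-r/2}B$ satisfies $p(t)=t^{n+1-r}p(1/t)$.

Choose an even $m$ with $mT_i\subset\mathbb Z$ for all $i$. Consider the walks
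$$\big(mx_0,\dots,mx_n,\ m(x_{n+1}-r/2)\big).$$
They exhibit $p$ as the polynomial $Z$ of Proposition 2.2 with $N=n+1$. The mask $w_i$ is the indicator of $mT_i$. The kernels $K_1,\dots,K_n$ are the indicator of $\{1,\dots,m-1\}$, and $K_{n+1}$ is the indicator of that set translated by $-mr/2$. So $p$ is real-rooted.

Finally, the zeros of $p$ other than $0$ and $-1$ come in pairs $\zeta,1/\zeta$ with $\zeta<0$. For such a pair, $(t-\zeta)(t-1/\zeta)=(1+t)^2+\beta t$ with $\beta>0$. So each $p$ is a nonnegative combination of the polynomials $t^j(1+t)^{n+1-r-2j}$, and hence so is $h^*(Q;t)$. ∎

*Proof of Corollary D.* (1) Describe $Q$ by its facet inequalities. The forms $m_{uv}\ell_{uv}$ map $L\times\mathbb Z$ onto $\mathbb Z$, so they are the primitive facet forms of the cone over $Q$. A lattice polytope is Gorenstein exactly when all the primitive facet forms of its cone take the value $1$ at a common lattice point [BG, Chapter 6]. This is condition (G).

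(2) Let $P$ be a labeled poset on $\{1,\dots,n\}$. For a cover relation $u\prec v$, put $\epsilon_{uv}=1$ if $u<v$ as integers, and $\epsilon_{uv}=-1$ otherwise. That $P$ is sign-ranked with rank function $\rho$ means that $\rho$ vanishes on minimal elements and that $\rho(v)-\rho(u)=\epsilon_{uv}$ on covers.

Let $s_v=\rho(v)+1\ge1$ and $s_0=1$. Then $O(P,s)$ is defined by

- $y_u-y_v\le0$ for each cover $u\prec v$, strictly if $\epsilon_{uv}=-1$;
- $y_0-y_v\le0$ for each minimal $v$;
- $y_u-y_0\le1$ for each maximal $u$.

Take $r=2$, $c_0=0$ and $c_v=2-1/s_v$ for $v\in P$. On a cover, $s_u$ and $s_v$ are consecutive integers, so
$$c_v-c_u=\frac{s_v-s_u}{s_us_v}=\frac{\epsilon_{uv}}{\operatorname{lcm}(s_u,s_v)}.$$
For minimal $v$ we have $s_v=1$ and $c_v-c_0=1$. For maximal $u$ we have $2-c_u+c_0=1/s_u$. So (G) holds, and Theorem C applies. ∎

## 6. The $\gamma$-coefficients of the $s$-derangement polynomials

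By [GS, Proposition 3.3], $d_n^s(t)=\sum_y t^{\operatorname{des}(y)}$. The sum is over the words $y=(y_0,\dots,y_{n+1})$ with $y_0=y_{n+1}=0$, with $y_i\in\frac1{s_i}\mathbb Z\cap[0,1)$ for $1\le i\le n$, and with no two adjacent entries equal. Here $\operatorname{des}(y)$ counts the steps $(i,i+1)$ with $y_i>y_{i+1}$.

A *folded word* is a word $u=(0,u_1,\dots,u_n,0)$ with $u_i\in\frac1{s_i}\mathbb Z\cap[0,\frac12]$ in which no two adjacent entries are both $0$ or both $\frac12$. A *plateau* is a maximal run of equal entries with value in $(0,\frac12)$. Its *size* is its length minus one, plus the number of its two neighbours that are larger than it. Let $e(u)$ and $o(u)$ be the numbers of plateaus of even and of odd size.

**Proposition 6.1.**
$$d_n^s(t)=\sum_{u\text{ folded}}2^{e(u)}\,t^{(n+1-o(u))/2}\,(1+t)^{o(u)}.$$

*Proof.* Map $y$ to the folded word $u_i=\min(y_i,1-y_i)$. To recover $y$ from $u$, choose independently, on each plateau of value $a$, one of the two alternating patterns $a,1-a,a,\dots$ and $1-a,a,1-a,\dots$.

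A step that touches a zero is a descent exactly when it ends at that zero. So exactly half of these steps are descents.

Assign every other step to the plateau containing its smaller $u$-entry, or containing both entries if they are equal. A plateau of size $k$ receives $k$ consecutive steps. If $j$ is a position of such a step that lies in the plateau, then $y_j$ is the larger entry of the step exactly when $y_j>\frac12$. So these $k$ steps alternate between ascents and descents. They are all reversed when the pattern on this plateau is switched, and they do not depend on the other patterns.

The plateau therefore contributes the factor $t^{\lfloor k/2\rfloor}+t^{\lceil k/2\rceil}$. This is $2t^{k/2}$ for even $k$, and $t^{(k-1)/2}(1+t)$ for odd $k$. There are $n+1$ steps in all, so multiplying the contributions gives the formula. ∎

For example, $s=(2,3,4)$ has four folded words, with $(u_1,u_2,u_3)$ equal to $(\frac12,0,\frac14)$, $(\frac12,0,\frac12)$, $(\frac12,\frac13,\frac12)$ and $(\frac12,\frac13,\frac14)$. They contribute $2t^2$, $t^2$, $2t^2$ and $t(1+t)^2$. The total is the classical derangement polynomial $t+7t^2+t^3$.
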